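\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\hf}{\frac12}
\newcommand{\thf}{\frac32}

\title[Sharp well-posedness for free boundary MHD]{A short proof of sharp well-posedness for the free boundary MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

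\begin{document}

\begin{abstract}
Ifrim, Pineau, Tataru and Taylor proved that the free boundary incompressible MHD equations are Hadamard well-posed at the sharp regularity $s>\frac d2+1$, in every dimension and on domains of any topology. We give a much shorter proof of this theorem. It rests on one linear energy estimate, which applies directly to rough solutions and survives the addition of a damping term to the kinematic boundary condition. As a result, we never construct smooth solutions or regularize the data. Uniqueness follows from a distance functional in which the pressure terms on the boundary cancel exactly. The proof also gives well-posedness without any additional regularity along the magnetic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the motion of an inviscid, incompressible, perfectly conducting droplet in vacuum. The droplet fills a bounded connected domain $\Omega_t\subset\R^d$, $d\ge2$, with boundary $\Gamma_t$ and outer unit normal $n$. Its velocity $v$, magnetic field $B$ and total pressure $P$ obey
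\begin{equation}\label{mhd}
D_tv-\nabla_BB=-\nabla P,\qquad D_tB=\nabla_Bv,\qquad \dv v=\dv B=0\qquad\text{in }\Omega_t,
\end{equation}
where $D_t=\partial_t+v\cdot\nabla$ and $\nabla_B=B\cdot\nabla$. The boundary conditions are
\begin{equation}\label{bc}
\Gamma_t\text{ has normal speed }v\cdot n,\qquad P=0,\qquad B\cdot n=0\qquad\text{on }\Gamma_t.
\end{equation}
In the Els\"asser variables $W^\pm=v\pm B$, and with $D^\pm=D_t\pm\nabla_B$, the two evolution equations become $D^\mp W^\pm=-\nabla P$. At each time the pressure is recovered from
\begin{equation}\label{pressure}
\Delta P=-\tr(\nabla W^+\nabla W^-),\qquad P|_{\Gamma_t}=0.
\end{equation}
We work under the \emph{Taylor sign condition}, which asks that $a:=-n\cdot\nabla P$ be positive on the boundary.

\subsection{The structure of the equations}
Suppose for a moment that $\Gamma_t$ is a graph $x_d=\eta$. Let $N=(-\partial\eta,1)$, let $X$ be a horizontal derivative, and let $\cN$ be the Dirichlet-to-Neumann operator. The functions $\zeta=X\eta$ and $w^\pm=N\cdot X(W^\pm|_{\Gamma_t})$ satisfy, up to perturbative terms,
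\begin{equation}\label{model}
D^\mp w^\pm+a\cN\zeta=0,\qquad D_t\zeta=\tfrac12(w^++w^-).
\end{equation}
This system has the energy
\[
\int_{\Gamma_t}\frac{|w^+|^2+|w^-|^2}{2a}+\zeta\,\cN\zeta\;dS.
\]
Our proof comes from three observations about it.

First, the cancellation in this energy uses neither $\dv W^\pm=0$ nor $B\cdot n=0$. We may therefore damp the equation for $\eta$, although this destroys both constraints. The divergence is then transported just like the curl, while $N\cdot B$ solves a parabolic equation and remains small.

Second, $\zeta=N\cdot XB$ and $w^\pm=N\cdot X\nabla_BW^\pm$ solve the same system. Regularity along the magnetic field thus requires no new energy.

Third, when $s>\frac d2+1$, the system can be commuted with multipliers of fractional order which carry a slowly growing weight. Bounds in the weighted spaces give compactness in $H^s$, and hence continuity.

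\subsection{Function spaces}
Fix a bounded connected domain $\Omega_*$ with smooth boundary $\Gamma_*$, a smooth outward transversal unit field $\nu$ on $\Gamma_*$, and $0<\alpha\le\hf$. The \emph{collar} $\Lambda_*$ consists of the surfaces
\[
\Gamma=\{y+\eta(y)\nu(y):y\in\Gamma_*\},\qquad \|\eta\|_{C^{1,\alpha}(\Gamma_*)}<\delta,
\]
where $\delta$ is small in terms of $\Gamma_*,\nu,\alpha$ only. Replacing $\delta$ by $k\delta$ defines $k\Lambda_*$. We write $\Omega$ for the domain bounded by $\Gamma$. The next two definitions are those of \cite{MHD}.

\begin{definition}[State space]
Let $s>\frac d2+1$. The space $\bH^s$ consists of the triples $(v,B,\Gamma)$, with $\Gamma\in2\Lambda_*$, such that
\begin{enumerate}
\item[(i)] $\eta\in H^s(\Gamma_*)$, and $v,B\in H^s(\Omega)$ are divergence-free;
\item[(ii)] $\inf_\Gamma a>0$, where $P$ is given by \eqref{pressure};
\item[(iii)] $B\cdot n=0$ on $\Gamma$;
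\item[(iv)] $\nabla_Bv,\nabla_BB\in H^{s-\hf}(\Omega)$.
\end{enumerate}
\end{definition}

\begin{definition}[Convergence]\label{d:conv}
A sequence $(v_k,B_k,\Gamma_k)$ converges to $(v,B,\Gamma)$ in $\bH^s$ if the Taylor coefficients have a common positive lower bound, $\eta_k\to\eta$ in $H^s(\Gamma_*)$, and the following holds whenever $(f,r)$ is one of $(v,s)$, $(B,s)$, $(\nabla_Bv,s-\hf)$, $(\nabla_BB,s-\hf)$. For every $\theta>0$ there is a smooth field $\tilde f$ near $\overline\Omega$, divergence-free in the first two cases, with
\[
\|f-\tilde f\|_{H^r(\Omega)}+\limsup_{k\to\infty}\|f_k-\tilde f\|_{H^r(\Omega_k)}\le\theta.
\]
\end{definition}

We denote by $\bX^s$ the larger space obtained by omitting $\nabla_Bv$ and $\nabla_BB$ from both definitions.

\subsection{Historical remarks}
For $B=0$ and nonzero vorticity, local well-posedness is due to Lindblad \cite{Lin} and to Coutand and Shkoller \cite{CS}. A geometric approach was developed by Shatah and Zeng \cite{SZ,SZ2}. The range $s>\frac d2+1$ was reached by Alazard, Burq and Zuily \cite{ABZ} for irrotational flows, by Wang, Zhang, Zhao and Zheng \cite{WZZZ} for graph domains, and by Ifrim, Pineau, Tataru and Taylor \cite{Euler} for droplets. For MHD, we mention the a priori bounds of Hao and Luo \cite{HL} and the high regularity existence results of Gu and Wang \cite{GW} and of Liu and Xin \cite{LX}.

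Well-posedness in $\bH^s$ is the main theorem of Ifrim, Pineau, Tataru and Taylor \cite[Theorem 1.9]{MHD}, and theirs is the only proof that we know of. Recently Hao and Yang \cite{HY} removed condition (iv) when $d=3$, $\frac52<s<4$ and the domain is diffeomorphic to a ball. Their argument takes the existence and stability theorems of \cite{MHD} as input.

Several of our ingredients are borrowed. Harmonic coordinates and the Leibniz rule for $\cN$ are used as in \cite{SZ,SZ2}. Taking the slope of the surface and the trace of the velocity as unknowns is in the spirit of \cite{ABZ,WZZZ}. The recovery of $W^\pm$ from its divergence, its curl and $w^\pm$ follows \cite{Euler,MHD}, as does the comparison of two solutions on the intersection of their domains. That $D^\pm P$ can be controlled without (iv) is noted in \cite{MHD} and exploited in \cite{HY}. Artificial dissipation, in other forms, appears in \cite{CS,GW}. Slowly growing weights were used to prove continuous dependence by Koch and Tzvetkov \cite{KT}, and are a variant of Tao's frequency envelopes \cite{Tao}. Weighted volumes of symmetric differences occur in relative energy arguments, for instance in \cite{FH}.

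\subsection{The main result}
\begin{theorem}[Hadamard local well-posedness]\label{t:main}
Fix $s>\frac d2+1$ and a collar $\Lambda_*$. For all $M_0,c_0>0$ there is $T=T(M_0,c_0)>0$ with the following property. If $(v_0,B_0,\Gamma_0)\in\bH^s$ satisfies
\begin{equation}\label{data}
\Gamma_0\in\Lambda_*,\qquad \|(v_0,B_0)\|_{H^s(\Omega_0)}+\|\eta_0\|_{H^s(\Gamma_*)}\le M_0,\qquad a_0\ge c_0,
\end{equation}
then \eqref{mhd}--\eqref{bc} has a unique solution in $C([0,T];\bH^s)$ with these data, and $a\ge c_0/2$ on $[0,T]$. The data-to-solution map is continuous from $\bH^s$ to $C([0,T];\bH^s)$. The same statements hold with $\bX^s$ in place of $\bH^s$.
\end{theorem}

This contains \cite[Theorem 1.9]{MHD}, with a lifespan that does not depend on the norms in (iv). The last sentence extends the well-posedness theorem of \cite{HY} to all $d$, all $s>\frac d2+1$ and all topologies. We do not address the continuation criterion of \cite{MHD}, or its uniqueness theorem under pointwise bounds.

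No result on free boundary problems is used in the proof. We rely only on standard facts about Sobolev spaces, linear transport equations and elliptic problems in smooth domains, which are stated in Section~\ref{s:spaces} and in the proof of Proposition~\ref{p:ell}.

\subsection{Outline of the paper}
Section~\ref{s:spaces} sets up the function spaces. Section~\ref{s:reform} rewrites the equations on $\Omega_*$ and introduces the damping. Section~\ref{s:diff} proves uniqueness; the cubic boundary term which calls for a boundary layer analysis in \cite{Euler,MHD} does not arise. Section~\ref{s:energy} contains the energy estimate, which replaces the hierarchy of nonlinear energies and the normal form correction of \cite{MHD}. Section~\ref{s:exist} constructs solutions by a fixed point argument, in place of a time discretization with three regularizations per step. Section~\ref{s:cont} obtains continuity by compactness. The appendix proves the three fixed-time linear results that we need, and depends only on Section~\ref{s:spaces}.

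\section{Notation and function spaces}\label{s:spaces}

Constants denoted by $C_*$ depend only on $s$ and the collar. Implicit constants may also depend on the bound $M$ in force, and on the Taylor lower bound when one is assumed. \emph{No constant depends on the parameters $\phi$, $R$, $\epsilon$ introduced below}, unless this is indicated. We write $\cM(\cdots)$ for a multilinear expression with constant coefficients.

Derivatives in $y\in\Omega_*$ are denoted by $\partial$, and $\partial_u=u\cdot\partial$. The letter $X$ stands for any of the $d$ vector fields on $\Gamma_*$ obtained by projecting the coordinate vectors onto the tangent space. We set
\[
L=(1-\Delta_{\Gamma_*})^{\hf}=\Big(1+\sum_XX^*X\Big)^{\hf}.
\]
Both $L$ and $[X,L]$ are pseudodifferential operators of order one.

\subsection{Weighted Sobolev spaces}
Let $\kappa=\min\{\frac14,\hf(s-1-\frac d2)\}$. A \emph{slow weight} is a function $\phi\in C^2([1,\infty))$ with
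\[
1\le\phi(1)\le2,\qquad 0\le\lambda\phi'(\lambda)\le\kappa\phi(\lambda),\qquad \lambda^2|\phi''(\lambda)|\le\phi(\lambda).
\]
For example, $\phi=1$ is slow. For $R\ge1$ put $\phi_R=(1+\lambda/R)^{-\hf}\phi$. Given $\psi\in\{\phi,\phi_R\}$, we define $H^r_\psi(\R^d)$ by the multiplier $\langle\xi\rangle^r\psi(\langle\xi\rangle)$, the space $H^r_\psi(\Omega_*)$ by restriction, and $H^r_\psi(\Gamma_*)$ by the multiplier $L^r\psi(L)$. We abbreviate
\[
\|\cdot\|_{r,\psi}=\|\cdot\|_{H^r_\psi(\Omega_*)},\quad |\cdot|_{r,\psi}=\|\cdot\|_{H^r_\psi(\Gamma_*)},\quad \|\cdot\|_r=\|\cdot\|_{r,\phi},\quad |\cdot|_r=|\cdot|_{r,\phi}.
\]
Unweighted norms are written out. Note that $H^{r+\kappa}\subset H^r_\phi\subset H^r$, and that the last embedding is compact on $\Omega_*$ and $\Gamma_*$ if $\phi$ is unbounded. Also $H^r_{\phi_R}=H^{r-\hf}_\phi$ as sets, while a bound in $H^r_{\phi_R}$ which is uniform in $R$ amounts to a bound in $H^r_\phi$.

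By the \emph{orders} of $H^r_\psi$ we mean the interval $[r,r+\kappa]$ if $\psi=\phi$, and $[r-\hf,r+\kappa]$ if $\psi=\phi_R$. We use the following four facts, in which $\ell\in\{d,d-1\}$ is the dimension.

\smallskip\noindent\textbf{(F1) Interpolation.} If a linear operator is bounded from $H^p$ to $H^{p+k}$ for all $p$ in an open interval containing the orders of $H^r_\psi$, then it is bounded from $H^r_\psi$ to $H^{r+k}_\psi$.

Indeed, its dyadic block from frequency $\mu$ to frequency $\lambda$ has norm $O(\lambda^{-p-k}\mu^p)$ for each such $p$, and Schur's test applies. On $\Omega_*$ one first composes with a fixed extension operator. In this way traces, extensions, changes of charts and the solution operators of linear elliptic problems carry over to the weighted spaces. So does every estimate that expresses the boundedness of a linear left inverse, such as $\|f\|_{r+1}\le C_*\|(f,\partial f)\|_r$ for $r>0$.

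\smallskip\noindent\textbf{(F2) Products.} If $r\le\min(r_1,r_2)$, $r_1+r_2>0$ and $r<r_1+r_2-\frac\ell2$, then $H^{r_1}_\phi\cdot H^{r_2}_\phi\subset H^r_\phi$.

For $\phi=1$ see \cite[Chapter 2]{BCD}. The general case follows on the Fourier side from $\phi(\langle\xi+\xi'\rangle)\le C_*\phi(\langle\xi\rangle)\phi(\langle\xi'\rangle)$. In particular, $H^{s-1}_\phi(\Omega_*)$ and $H_\phi^{s-\thf}(\Gamma_*)$ are algebras of bounded functions.

\smallskip\noindent\textbf{(F3) Smooth functions.} If $F$ is smooth and $r>\frac\ell2$, then $f\mapsto F(f)-F(0)$ maps bounded subsets of $H^r_\phi$ to bounded subsets.

Indeed, Meyer's formula writes $F(f)-F(0)=S_ff$, where the linear operator $S_f$ is bounded on every $H^p$, $p>0$, in terms of $\|f\|_{L^\infty}$ \cite[\S13.10]{T}. Now use (F1).

\smallskip\noindent\textbf{(F4) Transport.} If $u\in L^\infty_tH^s(\Omega_*)$ is tangent to $\Gamma_*$, then the Cauchy problem for $(\partial_t+\partial_u)f=h$ is uniquely solvable, and
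\[
\|f(t)\|_{H^r}\le C_*e^{Ct}\Big(\|f(0)\|_{H^r}+\int_0^t\|h\|_{H^r}\Big),\qquad 0\le r\le s,
\]
where $C$ depends on the norm of $u$. This follows by extension from \cite[\S3.2]{BCD}. By (F1), it also holds in weighted spaces with orders in $(0,s)$.

\begin{lemma}\label{l:weight}
Given finitely many compact subsets of Sobolev spaces $H^r$ on $\Omega_*$ or $\Gamma_*$, there is an unbounded slow weight such that $\|f\|_{H^r_\phi}\le C_*(1+\|f\|_{H^r})$ for all of their elements $f$.
\end{lemma}
\begin{proof}
Extend the functions on $\Omega_*$ to $\R^d$, and let $g_k(\lambda)=(\lambda/(\lambda+R_k))^\kappa$. By compactness, we can take $R_k$ so large that $g_k(1)\le2^{-k}$ and the multiplier $g_k$ maps each of the sets into the ball of radius $2^{-k}$. Then $\phi=(1+\sum_{k\ge1}g_k^2)^{\hf}$ has the required properties.
\end{proof}

\subsection{Harmonic coordinates}
Let $\cH_*$ be the harmonic extension to $\Omega_*$, and set
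\[
\Phi=\mathrm{id}+\cH_*(\eta\nu).
\]
We take $\delta$ so small that, by Schauder estimates, $\Phi$ extends to $\R^d$ with $\|\partial\Phi-I\|_{L^\infty}\le\hf$ whenever $\Gamma\in2\Lambda_*$. Then $\Phi:\Omega_*\to\Omega$ is a diffeomorphism of class $H^{s+\hf}\subset C^{1,\hf}$. Composition with it is an isomorphism $H^r(\Omega)\to H^r(\Omega_*)$ for $0\le r\le s$, with bounds depending on $\|\eta\|_{H^s}$; see \cite{IKT}.

Except in Lemma~\ref{l:top} and Section~\ref{s:diff}, we identify functions on $\Omega$ with their pullbacks. The symbols $\nabla$, $\dv$, $\curl$, $\Delta$, $\cN$, $n$, $dx$ and $dS$ keep their Eulerian meaning. Thus $\nabla=(\partial\Phi)^{-T}\partial$, and $dS=\jmath\,dS_*$ with $C_*^{-1}\le\jmath\le C_*$.

Near $\Gamma_*$, define smooth maps $\pi,\varrho$ by $x=\pi(x)+\varrho(x)\nu(\pi(x))$ with $\pi(x)\in\Gamma_*$. For small $\delta$ they are defined near every $\Gamma\in2\Lambda_*$. Let $N$ be the gradient of $\varrho-\eta\circ\pi$, evaluated at $\Phi(y)$ for $y\in\Gamma_*$. Then $N=|N|n$ and $N\cdot\nu=1$. Every vector $W$ at a boundary point splits as
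\begin{equation}\label{split}
W=\partial_u\Phi+(N\cdot W)\nu,\qquad u=d\pi_\Phi W,\qquad N\cdot W=d\varrho_\Phi W-\partial_u\eta.
\end{equation}
We also write
\begin{equation}\label{tau}
\tau=X\Phi=(X\eta)\nu+\tau_0,\qquad\tau_0=Xy+\eta X\nu,
\end{equation}
so that $X=\tau\cdot\nabla$ and $N\cdot\tau=0$. If $|\eta|_s\le M$, then (F3) gives
\[
\|(\partial\Phi,(\partial\Phi)^{-1})\|_{s-\hf}+|(N,n,\jmath,\tau)|_{s-1}+|(d\pi_\Phi,d\varrho_\Phi,\tau_0)|_s\lesssim1.
\]

\subsection{The topology of the state space}
\begin{lemma}\label{l:top}
For states with a common Taylor lower bound, convergence in $\bH^s$ is equivalent to convergence of
\begin{equation}\label{Y}
\big(W^\pm\circ\Phi,\ \eta,\ (\nabla_BW^\pm)\circ\Phi\big)\quad\text{in}\quad\mathcal Y:=H^s(\Omega_*)\times H^s(\Gamma_*)\times H^{s-\hf}(\Omega_*).
\end{equation}
The same holds for $\bX^s$ with the last component omitted.
\end{lemma}
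\begin{proof}
Suppose that $\eta_k\to\eta$ in $H^s$ and that $\tilde f$ is smooth near $\overline\Omega$. Then $\tilde f\circ\Phi_k\to\tilde f\circ\Phi$ in $H^s$, so
\[
\limsup_k\|f_k-\tilde f\|_{H^r(\Omega_k)}\approx\limsup_k\|f_k\circ\Phi_k-\tilde f\circ\Phi\|_{H^r(\Omega_*)}.
\]
Both implications follow, provided that the admissible fields $\tilde f$ are dense. This needs proof only for divergence-free $f$. Extend $f$ to a compactly supported field in $H^s(\R^d)$. Its divergence $g$ vanishes in $\Omega$. By localizing, translating outward and mollifying, we approximate $g$ in $H^{s-1}$ by functions $g_k\in C_c^\infty(\R^d\setminus\overline\Omega)$ supported in a fixed ball. Now add to $f$ the gradient of the Newtonian potential of $g_k-g$, and mollify.
\end{proof}

\section{A reformulation of MHD and its regularization}\label{s:reform}

\subsection{The damped system}
Let $W^\pm=v\pm B$ be arbitrary vector fields on $\Omega_*$. Define $u^\pm=u\pm b$ by
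\begin{equation}\label{defu}
\partial_{u^\pm}\Phi=W^\pm-\cH_*\big((N\cdot W^\pm)\nu\big).
\end{equation}
By \eqref{split}, these fields equal $d\pi_\Phi W^\pm$ on $\Gamma_*$, and so are tangent to it. From now on $D^\pm=\partial_t+\partial_{u^\pm}$ and $D_t=\partial_t+\partial_u$. For $0\le\epsilon\le1$ we consider the system
\begin{equation}\label{R}
D^\mp W^\pm=-G\quad\text{in }\Omega_*,\qquad \partial_t\eta+\epsilon L\eta=N\cdot v\quad\text{on }\Gamma_*,
\end{equation}
where $G=\nabla P$ and $P$ solves \eqref{pressure}. No constraints are imposed. Put
\[
z=-\epsilon L\eta,\qquad\beta=N\cdot B.
\]
Then \eqref{defu}, \eqref{R} and the chain rule give
\begin{equation}\label{V}
V^\pm:=D^\pm\Phi=W^\pm+\cH_*\big((z\mp\beta)\nu\big),\qquad [D^\pm,\nabla]f=-(\nabla V^\pm_k)\nabla_kf.
\end{equation}
If $\epsilon=0$ and $\beta=0$, then $V^\pm=W^\pm$, so $D^\pm$ are the operators of the introduction. In this case \eqref{V} and \eqref{pressure} give $D^\mp\dv W^\pm=0$. Hence \emph{the solutions of \eqref{mhd}--\eqref{bc} are precisely the solutions of \eqref{R} with $\epsilon=0$, $\beta\equiv0$ and divergence-free data.}

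\subsection{Fixed-time bounds}
\begin{lemma}\label{l:fixed}
Let $\Gamma\in2\Lambda_*$ and $\|W^\pm\|_s,|\eta|_s\le M$. Then
\begin{gather}
\|u^\pm\|_s+\|G\|_{s-\hf}+|a|_{s-1}\lesssim1,\qquad\|G\|_s\lesssim1+|\eta|_{s+\hf},\label{fixed}\\
|N\cdot XG-a\cN X\eta|_{s-\thf}\lesssim1.\label{key}
\end{gather}
\end{lemma}
\begin{proof}
From \eqref{defu} and \eqref{split} we have $\|u^\pm\|_{s-\hf}+|u^\pm|_{s-\hf}\lesssim1$. Apply the flat Laplacian $\Delta_y$ to \eqref{defu}. Since $\Delta_y\Phi=0$,
\[
(\partial\Phi)\Delta_yu^\pm=\Delta_yW^\pm+\cM(\partial^2\Phi,\partial u^\pm).
\]
The right side is bounded in $H^{s-2}_\phi$, because $H_\phi^{s-\thf}\cdot H_\phi^{s-\thf}\subset H_\phi^{s-2}$. Hence $\|u^\pm\|_s\lesssim1$.

Next, $\curl G=0$ and $\|\dv G\|_{s-1}\lesssim1$. Proposition~\ref{p:ell}(a) bounds $G$ in $H^{s-\hf}(\Omega_*)$, and thus $G$ and $a$ in $H^{s-1}(\Gamma_*)$. On the boundary $G=-an$ and $\tau\cdot G=0$. Modulo terms bounded in $H^{s-\thf}_\phi(\Gamma_*)$, we therefore have
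\[
n\cdot XG\equiv\tau\cdot\cN G\equiv-G\cdot\cN\tau\equiv-(G\cdot\nu)\cN X\eta=\frac a{|N|}\cN X\eta.
\]
The first step is Lemma~\ref{l:DN}(a). The second is Lemma~\ref{l:DN}(b) with $\sigma=s-\thf$. The third uses the same bound, \eqref{tau}, and $\cN\nu,\cN\tau_0\in H^{s-1}$. This proves \eqref{key}.

It follows that $|N\cdot XG|_{r-\thf}\lesssim1+|\eta|_{r+\hf}$ for $r\in\{s-\hf,s\}$. Apply Proposition~\ref{p:ell}(b) to $G$ in $H^r_{\phi_R}$ and let $R\to\infty$, first for $r=s-\hf$ and then for $r=s$. This gives the rest of \eqref{fixed}.
\end{proof}

On the set of $(W^\pm,\eta)$ in Lemma~\ref{l:fixed}, convergence in $L^2$ implies convergence of $W^\pm$ and $\Phi$ in $C^1$. By \eqref{defu} and the $H^1$ theory for \eqref{pressure}, $u^\pm$ and $G$ then converge in $L^2$. This justifies all passages to the limit in the equations below.

\subsection{The defect in the constraints}
\begin{definition}
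An \emph{$M$-solution} is a solution of \eqref{R} on an interval $[0,T]$, $T\le1$, with $\Gamma_t\in2\Lambda_*$ and $\|W^\pm\|_s,|\eta|_s\le M$ at all times, such that either
\begin{itemize}
\item $\epsilon=0$ and $\beta\equiv0$, or
\item $\epsilon>0$, $\beta(0)=0$ and $\eta\in L^2_tH^{s+\hf}_\phi$.
\end{itemize}
\end{definition}
By \eqref{fixed}, interpolation and the embedding $H^{s-\kappa}(\Gamma_*)\subset C^{1,\hf}$, every $M$-solution satisfies
\begin{equation}\label{dt}
\|\partial_tW^\pm\|_{s-1}+|\partial_t\eta|_{s-1}\lesssim1,\qquad\|\eta(t)-\eta(0)\|_{C^{1,\hf}}\lesssim t^\kappa.
\end{equation}

We need two linear parabolic bounds. Let $\epsilon>0$, and let $u$ be any tangent field with $|u|_{s-\hf}\lesssim1$. If $h\in L^2_tH^{s-\hf}_\phi$ solves $(\partial_t+\partial_u+\epsilon L)h=F_1+F_2$, then
\begin{equation}\label{par}
\frac d{dt}|h|_{s-1}^2+\epsilon|h|_{s-\hf}^2\lesssim|h|_{s-1}^2+\epsilon^{-1}|F_1|_{s-\thf}^2+|F_2|_{s-1}^2.
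\end{equation}
This is the $L^2$ energy estimate for $L^{s-1}\phi(L)h$, with the commutator controlled by \eqref{comu}.

Now suppose that $\eta\in L^2_tH^{s+\hf}_\phi$ solves $(\partial_t+\partial_u+\epsilon L)\eta=F$, where $|F|_{s-\hf}\lesssim1$. Then $X\eta$ solves the same equation with source $XF+[\partial_u+\epsilon L,X]\eta$, whose $H^{s-\thf}_\phi$ norm is $\lesssim1+|\eta|_s$. Apply \eqref{par} to $\eta$ and to each $X\eta$. With $Y=|\eta|_{s-1}^2+\sum_X|X\eta|_{s-1}^2$, which is comparable to $|\eta|_s^2$ up to a factor $C_*$, we get
\begin{equation}\label{par2}
\frac{dY}{dt}+C_*^{-1}\epsilon|\eta|_{s+\hf}^2\lesssim\epsilon^{-1}(1+Y).
\end{equation}

\begin{lemma}\label{l:K}
For an $M$-solution, let $K(t)=1+\|V^+\|_s+\|V^-\|_s$. Then
\begin{gather}
\|K\|_{L^2(0,T)}\lesssim1,\qquad|\beta|_{s-1}\lesssim\epsilon^{\hf},\label{K}\\
\|D^\pm P\|_s+|D^\pm(N,\jmath,a)|_{s-\thf}\lesssim K,\qquad D^\pm P|_{\Gamma_*}=0.\label{Dcoef}
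\end{gather}
If $\epsilon=0$, then $K\lesssim1$.
\end{lemma}
\begin{proof}
By \eqref{V}, $K\lesssim1+|z|_{s-\hf}+|\beta|_{s-\hf}$. For \eqref{K} we may thus assume that $\epsilon>0$. By \eqref{split}, the equation for $\eta$ reads
\begin{equation}\label{etaeq}
(D_t+\epsilon L)\eta=d\varrho_\Phi v.
\end{equation}
Multiplying \eqref{par2} by $\epsilon$ and integrating bounds $z$ in $L^2_tH^{s-\hf}_\phi$.

We turn to $\beta$. The difference of the two interior equations in \eqref{R} is $D_tB=\partial_bv$. On $\Gamma_*$ we have $D_t\Phi=v+z\nu$ and $\partial_b\Phi=B-\beta\nu$. Since $[D_t,\partial_b]$ is a tangent vector field,
\[
0=-N\cdot[D_t,\partial_b]\Phi=N\cdot\big(D_t(\beta\nu)+\partial_b(z\nu)\big).
\]
Inserting $z=-\epsilon L\eta$ and $\partial_b\eta=d\varrho_\Phi B-\beta$, we find
\[
(D_t+\epsilon L)\beta=\epsilon\Big(L(d\varrho_\Phi B)-[L,\partial_b]\eta+(N\cdot\partial_b\nu)L\eta\Big)-(N\cdot\partial_u\nu)\beta.
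\]
The expression in large parentheses is bounded in $H^{s-\thf}_\phi$. Only the commutator needs comment. It is clearly bounded in $H^{s-2}_\phi$, and
\[
X[L,\partial_b]\eta=[L,\partial_b]X\eta+[[X,L],\partial_b]\eta+[L,[X,\partial_b]]\eta
\]
is bounded in $H_\phi^{s-\frac52}$. For the first term this follows from \eqref{comu} and (F1). For the other two, expand the outer commutator and use (F2). Now \eqref{par} gives
\[
\frac d{dt}|\beta|_{s-1}^2+\epsilon|\beta|_{s-\hf}^2\lesssim|\beta|_{s-1}^2+\epsilon.
\]
As $\beta(0)=0$, Gr\"onwall's inequality proves \eqref{K}.

The quantities $N,n,\jmath$ are smooth functions of $y$, $\Phi$ and the $X\Phi$. Since $D^\pm X\Phi=XV^\pm+[\partial_{u^\pm},X]\Phi$, their $D^\pm$ derivatives are $O(K)$ in $H^{s-\thf}_\phi$.

Write \eqref{pressure} in divergence form on $\Omega_*$. By \eqref{dt}, the coefficients and the source are Lipschitz in time with values in $L^2$, and $\partial P$ is bounded. Hence $P$ is Lipschitz in time with values in $H^1_0$, and so $D^\pm P\in H^1_0$. By \eqref{V}, with $W=(W^+,W^-)$,
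\[
\Delta D^\pm P=\Delta V^\pm\cdot G+\cM(\nabla V^\pm,\nabla G)+\cM(\nabla D^\pm W,\nabla W)+\cM(\nabla V^\pm,\nabla W,\nabla W).
\]
Since $\|D^\pm W\|_{s-1}\lesssim1$, the right side is $O(K)$ in $H^{s-2}_\phi$. Proposition~\ref{p:ell}(a) and (F1) give the bound for $D^\pm P$. Finally $D^\pm G=\nabla D^\pm P-G_k\nabla V_k^\pm$ is $O(K)$ in $H^{s-1}_\phi(\Omega_*)$, which controls $D^\pm a=-D^\pm(n\cdot G)$.
\end{proof}

\section{Difference estimates and uniqueness}\label{s:diff}

In this section we work in Eulerian coordinates. Consider two solutions of \eqref{mhd}--\eqref{bc}, indexed by $i=1,2$. Write $[f]=f_1-f_2$, $\tilde\Omega=\Omega_1\cap\Omega_2$ and $\tilde\Gamma=\partial\tilde\Omega$. We measure their distance by
\[
\mathcal D=\frac14\int_{\tilde\Omega}|[W^+]|^2+|[W^-]|^2\,dx+\int_{\Omega_1\setminus\Omega_2}P_1\,dx+\int_{\Omega_2\setminus\Omega_1}P_2\,dx.
\]
The functional of \cite{Euler,MHD} has a weighted integral of $[P]^2$ over $\tilde\Gamma$ in place of the last two terms.

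\begin{theorem}\label{t:diff}
Suppose that both solutions are $M$-solutions for $\phi=1$, and that $a_1,a_2\ge c>0$. As long as $\|[\eta]\|_{L^\infty}$ is small in terms of $M$ and $c$, we have
\[
\mathcal D\approx\|[W]\|_{L^2(\tilde\Omega)}^2+\|[\eta]\|_{L^2(\Gamma_*)}^2,\qquad\frac{d\mathcal D}{dt}\lesssim\mathcal D.
\]
In particular, solutions in $C([0,T];\bX^s)$ are determined by their data.
\end{theorem}
\begin{proof}
The pressure $P_i$ is bounded in $C^{1,\hf}$, so $P_i\approx\dist(\cdot,\Gamma_i)$ in a layer of uniform width inside $\Gamma_i$. This gives the first claim. By \eqref{Dcoef}, the material derivative $D_{t,i}P_i$ is Lipschitz and vanishes on $\Gamma_i$. Hence $|D_{t,i}P_i|\lesssim P_i$ in the same layer.

The surface $\tilde\Gamma$ is the graph of $\min(\eta_1,\eta_2)$, which is Lipschitz in $(t,y)$. Let $n$ and $\mathsf v$ be its normal and its normal speed. For Lipschitz $f$ and Lipschitz divergence-free $A$, the divergence theorem in space-time gives
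\begin{equation}\label{reynolds}
\frac d{dt}\int_{\tilde\Omega}f\,dx=\int_{\tilde\Omega}(\partial_t+A\cdot\nabla)f\,dx+\int_{\tilde\Gamma}f\,(\mathsf v-A\cdot n)\,dS.
\end{equation}
At almost every point of $\tilde\Gamma\cap\Gamma_i$ we have $P_i=0$ and $\mathsf v=v_i\cdot n=W_i^\pm\cdot n$. Thus, on $\tilde\Gamma$,
\[
P_1(\mathsf v-v_1\cdot n)+P_2(\mathsf v-v_2\cdot n)=-[P][v]\cdot n,\qquad|\mathsf v-W_1^\pm\cdot n|\le|[W^\pm]|.
\]
The pressure part of $\mathcal D$ equals $\sum_i(\int_{\Omega_i}P_i-\int_{\tilde\Omega}P_i)$. By \eqref{reynolds} with $A=v_i$, its derivative is
\[
\sum_i\int_{\Omega_i\setminus\tilde\Omega}D_{t,i}P_i\,dx+\int_{\tilde\Gamma}[P][v]\cdot n\,dS=O(\mathcal D)+\int_{\tilde\Gamma}[P][v]\cdot n\,dS.
\]
For the remaining part, use \eqref{reynolds} with $A=W_1^\mp$, together with
\[
D_1^\mp[W^\pm]=-\nabla[P]-[W^\mp]\cdot\nabla W_2^\pm.
\]
Since $\dv[v]=0$, the derivative of this part is
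\[
-\int_{\tilde\Gamma}[P][v]\cdot n\,dS+O(\mathcal D)+O\Big(\int_{\tilde\Gamma}|[W]|^3\,dS\Big).
\]
The two integrals containing $[P]$ cancel. By the trace inequality $W^{1,1}(\tilde\Omega)\to L^1(\tilde\Gamma)$, the last integral is $\lesssim\|[W]\|_{W^{1,\infty}}\|[W]\|_{L^2}^2\lesssim\mathcal D$.

Two solutions in $C([0,T];\bX^s)$ satisfy the hypotheses for some $M$ and $c$. If they agree at some time, then by Gr\"onwall's inequality they agree slightly beyond it. Uniqueness follows by continuity.
\end{proof}

\section{Energy bounds}\label{s:energy}

\subsection{The linear estimate}
Fix an $M$-solution on $[0,T]$ with $a(0)\ge c_0>0$, and let
\[
(r,\psi)=(s,\phi)\qquad\text{or}\qquad(r,\psi)=(s-\tfrac12,\phi_R).
\]
In both cases (F1), (F2) and $s>2$ give
\begin{equation}\label{mult}
\|cf\|_{r-1,\psi}\lesssim\|c\|_{s-1}\|f\|_{r-1,\psi},\qquad|ch|_{r-\thf,\psi}\lesssim|c|_{s-\thf}|h|_{r-\thf,\psi}.
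\end{equation}
Consider vector fields $U^\pm\in L^\infty_tH^r_\psi(\Omega_*)$ and $Z\in L^\infty_tH^{s-1}(\Omega_*)$ and, for each $X$, a function $\zeta\in L^\infty_tH^{r-1}_\psi\cap L^2_tH^{r-\hf}_\psi$ on $\Gamma_*$. Put $w^\pm=N\cdot XU^\pm$, and assume that
\begin{equation}\label{lin}
D^\mp U^\pm=-Z,\qquad N\cdot XZ=a\cN\zeta+f,\qquad(D_t+\epsilon L)\zeta=\tfrac12(w^++w^-)+g.
\end{equation}
With sums over $\pm$ and $X$ understood, we set
\begin{align*}
\cE&=\|U^\pm\|_{L^2}+\|(\dv U^\pm,\curl U^\pm)\|_{r-1,\psi}+|w^\pm|_{r-\thf,\psi}+|\zeta|_{r-1,\psi},\\
\cF&=\|Z\|_{L^2}+\|(\dv Z,\curl Z)\|_{r-1,\psi}+|f|_{r-\thf,\psi}+|g|_{r-1,\psi},
\end{align*}
and assume that $\cF\in L^\infty_t$. By Proposition~\ref{p:ell}(b),
\begin{equation}\label{coercive}
\|U^\pm\|_{r,\psi}\le C(\|\eta\|_{H^s})\,\cE.
\end{equation}

\begin{theorem}\label{t:energy}
If $T$ is small in terms of $M$ and $c_0$, then $a\ge c_0/2$ on $[0,T]$ and
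\[
\sup_{[0,T]}\cE\le C_0\,\cE(0)+C(M,c_0)\int_0^T\cF\,dt,
\]
where $C_0$ depends only on $c_0$ and $\sup a(0)$.
\end{theorem}
\begin{proof}
By \eqref{K}, $\int_0^TK\,dt\lesssim T^{\hf}$. Integrating the bound \eqref{Dcoef} for $D_ta$ along the flow of $u$, we get $c_0/2\le a\le2\sup a(0)$ for small $T$.

\smallskip\noindent\emph{Step 1: Differentiating the equations.} From \eqref{V} and \eqref{lin},
\begin{align*}
D^\mp\nabla U^\pm&=-\nabla Z+\cM(\nabla V^\mp,\nabla U^\pm),\\
D^\mp w^\pm&=-N\cdot XZ+D^\mp N\cdot XU^\pm+N\cdot[\partial_{u^\mp},X]U^\pm.
\end{align*}
These identities are clear if $U^\pm\in L^\infty_tH^s$. They follow in general by smoothing $U^\pm(0)$ and $Z$ and using (F4). By \eqref{Dcoef}, \eqref{mult} and \eqref{coercive}, the terms on the right which do not contain $Z$ are $O(K\cE)$ in $H^{r-1}_\psi(\Omega_*)$ and $H^{r-\thf}_\psi(\Gamma_*)$, respectively.

Take the trace and the antisymmetric part of the first identity, and apply (F4). For small $T$, the first two terms of $\cE(t)$ are at most
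\begin{equation}\label{goal}
C_0\,\cE(0)+C(M,c_0)\int_0^t(K\cE+\cF)\,dt'.
\end{equation}
It suffices to prove the same bound for the last two terms, since the integral of $K\cE$ can then be absorbed.

\smallskip\noindent\emph{Step 2: Commuting with the multiplier.} Let $m(\lambda)=\lambda^{r-\thf}\psi(\lambda)$, so that
\[
-\tfrac12<s-\tfrac52\le\lambda m'/m\le s-\tfrac32+\kappa.
\]
Set $\tilde w^\pm=m(L)w^\pm$ and $\tilde\zeta=m(L)\zeta$. By \eqref{comu} with $p=0,\hf$ and by \eqref{comN},
\begin{equation}\label{tilde}
D^\mp\tilde w^\pm+a\cN\tilde\zeta=\tilde f^\pm,\qquad(D_t+\epsilon L)\tilde\zeta=\tfrac12(\tilde w^++\tilde w^-)+\tilde g,
\end{equation}
where $\|\tilde f^\pm\|_{L^2}+\|\tilde g\|_{H^{1/2}}\lesssim K\cE+\cF$. In particular $\tilde\zeta\in H^1((0,T)\times\Gamma_*)$, while $\tilde w^\pm$ and $D^\mp\tilde w^\pm$ belong to $L^2((0,T)\times\Gamma_*)$.

\smallskip\noindent\emph{Step 3: The energy.} Let $\cH$ be the harmonic extension for $\Delta$, and put
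\[
Q(h)=\int h\,\cN h\,dS=\int|\nabla\cH h|^2\,dx.
\]
By the Dirichlet principle, $Q(h)+\|h\|_{L^2(\Gamma_*)}^2$ is comparable to $\|h\|_{H^{1/2}}^2$ up to a factor $C_*$. Therefore
\[
E=\int\frac{|\tilde w^+|^2+|\tilde w^-|^2}{2a}\,dS+Q(\tilde\zeta)+\|\tilde\zeta\|_{L^2(\Gamma_*)}^2
\]
is comparable to $|w^\pm|^2_{r-\thf,\psi}+|\zeta|^2_{r-1,\psi}$, with constants depending only on $c_0$ and $\sup a(0)$.

For smooth $h(t,y)$, the function $\cH h$ is Lipschitz in time with values in $H^1$, for the same reason as $P$. By \eqref{V} and Green's formula,
\[
\frac d{dt}Q(h)=2\int\nabla\cH h\cdot\nabla D_t\cH h\,dx+O(K)Q(h)=2\int D_th\,\cN h\,dS+O(K)Q(h).
\]
As $\cN:H^1\to L^2$ is bounded, the integrated form of this relation extends by density to $h\in H^1((0,T)\times\Gamma_*)$. We apply it to $\tilde\zeta$. The term of $E$ containing $\tilde w^\pm$ is differentiated along the flow of $u^\mp$, using \eqref{Dcoef}. By \eqref{tilde}, the two contributions of $\int(\tilde w^++\tilde w^-)\cN\tilde\zeta\,dS$ cancel, and we are left with
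\[
\frac{dE}{dt}+2\epsilon\int L\tilde\zeta\;\cN\tilde\zeta\,dS\lesssim(K\cE+\cF)E^{\hf}.
\]
The damping term is harmless. Indeed, for $h\in H^1$, \eqref{comN} gives
\begin{align*}
\int Lh\;\cN h\,dS&=Q(L^{\hf}h)+\big\langle[L^{\hf},\jmath\cN]h,L^{\hf}h\big\rangle_{L^2(\Gamma_*)}\\
&\ge C_*^{-1}\|h\|_{H^1}^2-C\|h\|_{H^1}\|h\|_{H^{1/2}}\ge-C'\|h\|_{H^{1/2}}^2.
\end{align*}
Hence $\frac d{dt}E^{\hf}\lesssim K\cE+\cF$, which yields \eqref{goal}.
\end{proof}

\subsection{The $H^s$ bound}
\begin{corollary}\label{c:Hs}
Given $M_1,c_0>0$, there is $M_2=M_2(M_1,c_0)\ge1+M_1$ with the following property. Let an $M$-solution on $[0,T]$ have data with $\|W^\pm_0\|_s,|\eta_0|_s\le M_1$, $\Gamma_0\in\Lambda_*$ and $a_0\ge c_0$. If $T$ is small in terms of $M$ and $c_0$, then
\[
\|W^\pm\|_s,|\eta|_s\le M_2,\qquad\Gamma_t\in\tfrac32\Lambda_*\qquad\text{on }[0,T].
\]
\end{corollary}
\begin{proof}
We apply Theorem~\ref{t:energy} with $(r,\psi)=(s,\phi)$, $U^\pm=W^\pm$, $Z=G$ and $\zeta=X\eta$. The bound $|f|_{s-\thf}\lesssim1$ is \eqref{key}. To find $g$, apply $N\cdot X$ to $D_t\Phi=v+z\nu$. Since $[X,D_t]$ is tangent, $N\cdot XD_t\Phi=N\cdot D_t\tau$. Using \eqref{tau}, we obtain the last equation in \eqref{lin} with
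\[
g=\epsilon[L,X]\eta+N\cdot(zX\nu-\zeta\,\partial_u\nu-D_t\tau_0),\qquad|g|_{s-1}\lesssim1.
\]
Thus $\cF\lesssim1$. Moreover $\cE(0)$ and $\sup a_0$ are bounded in terms of $M_1$. For small $T$ we conclude that $\cE\le C(M_1,c_0)$. This bounds $|\eta|_s$ in terms of $M_1$ and $c_0$, and then \eqref{coercive} does the same for $\|W^\pm\|_s$. The statement about the collar follows from \eqref{dt}.
\end{proof}

\subsection{Regularity in the direction of the magnetic field}
\begin{corollary}\label{c:B}
Consider an $M$-solution on $[0,T]$ with $\epsilon=0$ and $a_0\ge c_0$. If $T$ is small in terms of $M$ and $c_0$, then
\[
\sup_{[0,T]}\|\nabla_BW\|_{s-\hf}\lesssim1+\|\nabla_{B_0}W_0\|_{s-\hf}.
\]
\end{corollary}
\begin{proof}
Take $(r,\psi)=(s-\hf,\phi_R)$ and
\[
U^\pm=\nabla_BW^\pm,\qquad Z=\nabla_BG,\qquad\zeta=N\cdot XB.
\]
The qualitative assumptions on $U^\pm$ and $\zeta$ hold because $H^r_\psi=H^{s-1}_\phi$ and $H^{r-\hf}_\psi=H^{s-\thf}_\phi$ as sets. By \eqref{Dcoef}, $\nabla_BP=\hf(D^+-D^-)P$ is bounded in $H^s_\phi$ and vanishes on the boundary. From $Z=\nabla\nabla_BP-G_k\nabla B_k$ we infer that
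\begin{equation}\label{Z}
\|Z\|_{s-1}\lesssim1,\qquad\tau\cdot Z=-G\cdot XB=\frac a{|N|}\zeta\quad\text{on }\Gamma_*.
\end{equation}

Since $D^\pm B=\nabla_BW^\pm$, the operators $D^\pm$ commute with $\nabla_B$. This gives the first equation in \eqref{lin}. The third holds with
\[
g=D_tN\cdot XB+N\cdot[\partial_u,X]B,\qquad|g|_{s-\thf}\lesssim1.
\]
By \eqref{pressure}, both $\dv Z$ and $\curl Z$ have the form
\[
\cM(\nabla B,\nabla G)+\cM(\nabla W,\nabla W,\nabla W)+\cM(\nabla W,\nabla U).
\]
By \eqref{fixed}, \eqref{mult} and \eqref{coercive}, they are $O(1+\cE)$ in $H^{r-1}_\psi$.

It remains to estimate $f$. Lemma~\ref{l:DN}(b) with $\sigma=s-2$, together with (F2), shows that $|[\cN,c]h|_{s-2}\lesssim|c|_{s-1}|h|_{s-\thf}$. We use Lemma~\ref{l:DN}(a) once, and then this bound twice along with \eqref{Z}. Modulo terms of size $O(1+\cE)$ in $H^{r-\thf}_\psi$, this gives
\[
n\cdot XZ\equiv\tau\cdot\cN Z\equiv\cN(\tau\cdot Z)\equiv\frac a{|N|}\cN\zeta.
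\]
Altogether $\cF\lesssim1+\cE$. For small $T$, Theorem~\ref{t:energy} and \eqref{coercive} yield
\[
\|U^\pm\|_{s-\hf,\phi_R}\lesssim1+\cE(0)\lesssim1+\|U(0)\|_{s-\hf}.
\]
Now let $R\to\infty$.
\end{proof}

\section{Construction of solutions}\label{s:exist}

\subsection{The damped problem}
For $\epsilon>0$, the damping supplies the half derivative that is missing in the second bound of \eqref{fixed}. No cancellation is needed to solve \eqref{R} for a short time.

\begin{lemma}\label{l:local}
Let $M_2\ge1$, and let $M=C_*M_2$ with $C_*$ large. For $0<\epsilon\le1$ there is $T_\epsilon=T_\epsilon(M_2)>0$ such that all data with $\|W^\pm_0\|_s,|\eta_0|_s\le M_2$ and $\Gamma_0\in\thf\Lambda_*$ give rise to a solution of \eqref{R} on $[0,T_\epsilon]$, with $\Gamma_t\in2\Lambda_*$ and
\begin{equation}\label{ball}
\|W^\pm\|_{L^\infty_tH^s_\phi},\quad\|\eta\|_{L^\infty_tH^s_\phi},\quad\epsilon^{\hf}\|\eta\|_{L^2_tH_\phi^{s+1/2}}\ \le M.
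\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of $(W^\pm,\eta)$ which take the given data and satisfy \eqref{ball} as well as $\|\partial_tW^\pm\|_{s-1},|\partial_t\eta|_{s-1}\le M'$. Here $M'$ is large in terms of $M$. This set contains $(W_0^\pm,e^{-\epsilon tL}\eta_0)$, and it is convex and compact in $C([0,T_\epsilon];L^2)$. As in \eqref{dt}, its elements stay in $2\Lambda_*$ if $T_\epsilon$ is small.

Given $(\bar W^\pm,\bar\eta)\in\mathcal S$, mark the associated quantities with a bar, and solve the linear problems
\[
(\partial_t+\partial_{\bar u^\mp})W^\pm=-\bar G,\qquad(\partial_t+\partial_{\bar u}+\epsilon L)\eta=d\varrho_{\bar\Phi}\bar v
\]
with the given data. By \eqref{fixed}, $\|\bar u^\pm\|_s\lesssim1$ and $\|\bar G\|_{L^1_tH^s_\phi}\lesssim(T_\epsilon/\epsilon)^{\hf}$. The pair $(W^\pm,\partial W^\pm)$ solves a transport system whose zeroth order coefficient $\partial\bar u^\mp$ is bounded in the algebra $H^{s-1}_\phi$. So (F4) and Picard iteration give $\|W^\pm\|_s\le M$ for small $T_\epsilon$. The second problem is solved by smoothing its coefficients, source and data and using \eqref{par2}, which also gives the bounds on $\eta$ in \eqref{ball} for small $T_\epsilon$. Its solution is unique by the $L^2$ energy estimate. The equations bound the time derivatives in terms of $M$, and this fixes $M'$.

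We have obtained a map $\mathcal S\to\mathcal S$. It is continuous, because along a convergent sequence every limit point of the images solves the limiting linear problems, whose solution is unique. Schauder's theorem provides a fixed point. By \eqref{etaeq}, it solves \eqref{R}.
\end{proof}

\subsection{Removing the damping}
\begin{theorem}\label{t:exist}
Given $M_1,c_0>0$, there are $M$ and $T>0$ such that the following holds for every slow weight. Let $(v_0,B_0,\Gamma_0)\in\bX^s$ satisfy $\|W_0^\pm\|_s,|\eta_0|_s\le M_1$, $\Gamma_0\in\Lambda_*$ and $a_0\ge c_0$. Then \eqref{mhd}--\eqref{bc} has a solution on $[0,T]$ with these data. It is an $M$-solution, and it satisfies $a\ge c_0/2$ and the bound of Corollary~\ref{c:B}.
\end{theorem}
\begin{proof}
Take $M_2$ from Corollary~\ref{c:Hs} and $M$ from Lemma~\ref{l:local}. Then choose $T=T(M,c_0)$ as required in Section~\ref{s:energy}.

Fix $\epsilon>0$. Since $\beta(0)=0$, Lemma~\ref{l:local} produces an $M$-solution on a short interval. As long as the final time of an $M$-solution is less than $T$, Corollary~\ref{c:Hs} shows that its final state satisfies the hypotheses of Lemma~\ref{l:local}. It therefore extends, as an $M$-solution, by a further time $T_\epsilon$. After finitely many steps we reach $T$.

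By \eqref{dt} and the Arzel\`a--Ascoli theorem, these solutions converge in $C([0,T];L^2)$ along a sequence $\epsilon\to0$. The limit obeys the same bounds and solves \eqref{R} with $\epsilon=0$. By \eqref{K} it has $\beta\equiv0$, so it is an $M$-solution. As the data are divergence-free, it solves \eqref{mhd}--\eqref{bc}. Theorem~\ref{t:energy} and Corollary~\ref{c:B} apply to it.
\end{proof}

\section{Continuity in time and continuous dependence}\label{s:cont}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider a convergent sequence of data in $\bH^s$, together with its limit, all satisfying \eqref{data}. A constant sequence is allowed. By Lemma~\ref{l:top}, the corresponding triples \eqref{Y} form a compact subset of $\mathcal Y$. Lemma~\ref{l:weight} gives an unbounded slow weight such that all of these data satisfy
\[
\|W_0^\pm\|_s,|\eta_0|_s\le M_1,\qquad\|\nabla_{B_0}W_0\|_{s-\hf}\le C,
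\]
where $M_1$ depends only on $M_0$.

Theorem~\ref{t:exist} yields solutions with $a\ge c_0/2$ on an interval $[0,T]$ which depends only on $M_0$ and $c_0$. Their triples \eqref{Y} are uniformly bounded in $H^s_\phi\times H^s_\phi\times H_\phi^{s-\hf}$, and so take values in one compact subset of $\mathcal Y$. By \eqref{dt}, they are uniformly Lipschitz in time with values in $L^2$. On a compact subset of $\mathcal Y$, the $L^2$ and $\mathcal Y$ distances are uniformly equivalent. Hence the triples belong to $C([0,T];\mathcal Y)$ and form a relatively compact subset of that space.

By Lemma~\ref{l:top}, each solution lies in $C([0,T];\bH^s)$, and by Theorem~\ref{t:diff} it is unique there. Every limit point of the sequence of solutions in $C([0,T];\mathcal Y)$ is a solution with the limiting data. By uniqueness, the whole sequence converges to that solution. This proves continuous dependence.

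For $\bX^s$, omit the last component of \eqref{Y} throughout.
\end{proof}

\appendix
\section{Elliptic estimates and commutators}

Throughout the appendix, $\Gamma\in2\Lambda_*$ and $\|\eta\|_{H^s}\le M$.

\subsection{The Dirichlet problem and the div-curl system}
\begin{proposition}\label{p:ell}
\textup{(a)} For $1\le r\le s+\hf$, the map $f\mapsto(\Delta f,f|_{\Gamma_*})$ is an isomorphism from $H^r(\Omega_*)$ to $H^{r-2}(\Omega_*)\times H^{r-\hf}(\Gamma_*)$, with bounds depending on $M$.

\textup{(b)} If the orders of $H^r_\psi$ lie in $(1,s+\hf)$ and $Z\in H^r_\psi(\Omega_*)$, then
\[
\|Z\|_{r,\psi}\lesssim\|(\dv Z,\curl Z)\|_{r-1,\psi}+\sum_X|N\cdot XZ|_{r-\thf,\psi}+\|Z\|_{L^2}.
\]
\end{proposition}
\begin{proof}
We freeze coefficients. By (F2), we may replace $\Delta$ by the divergence form operator $\det(\partial\Phi)\Delta$, and $N$ by $n$.

Suppose first that $\Phi$ is replaced by a linear map $A$ with $|A-I|\le\hf$. We then have the usual operators on the smooth domain $A\Omega_*$, with normal $n_A$, and (a) is classical. So is the estimate
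\[
\|Z\|_{H^r}\le C_*\big(\|(\dv Z,\curl Z,Z)\|_{H^{r-1}}+\|n_A\cdot Z\|_{H^{r-1/2}}\big),\qquad r\ge1.
\]
It expresses the boundedness of a linear left inverse, namely the $L^2$ least squares solution with prescribed normal trace. This solution is given by the Hodge Laplacian with absolute boundary conditions; see \cite[Chapter 5]{T} for both problems. By (F1) the estimate holds with weights. Since $X(n_A\cdot Z)-n_A\cdot XZ$ is of lower order, (b) follows in this case. All constants are uniform in $A$.

For the general case, we use that for $\rho>\frac{\ell+1}2$ and $\hf-\rho<p\le\rho$,
\begin{equation}\label{para}
\|cf\|_{H^p}\le C_*\|c\|_{L^\infty}\|f\|_{H^p}+C_*\|c\|_{H^\rho}\|f\|_{H^{p-1/2}}.
\end{equation}
The two terms bound the paraproduct $T_cf$ and the remainder $cf-T_cf$, respectively \cite[\S2.8]{BCD}. By (F1), each of these bounds extends to weighted spaces with orders in $(\hf-\rho,\rho)$. We take $\rho=s-\hf$, $p=r-1$ on $\Omega_*$, and $\rho=s-1$, $p=r-\thf$ on $\Gamma_*$.

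Choose a partition of unity $\{\chi\}$ subordinate to balls of radius $\theta$. Apply the frozen estimate to $\chi f$, or to $\chi Z$, with $A$ the value of $\partial\Phi$ at the center of the ball. On the doubled ball, the true and frozen coefficients differ by $O(\theta^{\hf})$. If $\theta$ is small in terms of $M$, the contribution of the first term in \eqref{para} can be absorbed. The second term and the commutators with $\chi$ are controlled by the norm of order $r-\hf$. After summing over $\chi$, interpolation reduces this to the $L^2$ norm. This proves (b).

In (a), the $L^2$ norm is controlled by the variational $H^1$ estimate. Surjectivity follows by the method of continuity along $t\eta$, $0\le t\le1$.
\end{proof}

\subsection{The Dirichlet-to-Neumann operator}
Let $\cH$ and $\Delta^{-1}$ be the harmonic extension and the inverse Dirichlet Laplacian given by Proposition~\ref{p:ell}(a). For a vector field $F$, let $\gamma F$ be the normal trace of the divergence-free field $F-\nabla\Delta^{-1}\dv F$. Equivalently, $\int h\,\gamma F\,dS=\int F\cdot\nabla\cH h\,dx$ for all $h$. Then
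\begin{equation}\label{gamma}
\gamma:H^p(\Omega_*)\to H^{p-\hf}(\Gamma_*),\qquad0\le p\le s-\tfrac12.
\end{equation}
Indeed, the second description gives the case $p=0$, the first gives $p=s-\hf$, and we interpolate. For every $H\in H^1$ we have $\gamma\nabla H=\cN(H|_{\Gamma_*})$. In particular, $\cN:H^{p+1}\to H^p$ is bounded for $-\hf\le p\le s-1$.

\begin{lemma}\label{l:DN}
\textup{(a)} If the orders of $H^r_\psi$ lie in $(1,s+\hf)$ and $Z\in H^1(\Omega_*)$, then
\[
|n\cdot XZ-\tau\cdot\cN Z|_{r-\thf,\psi}\lesssim\|(\dv Z,\curl Z)\|_{r-1,\psi}.
\]

\textup{(b)} For $0<\sigma\le s-\thf$,
\[
\|\cN(ch)-c\,\cN h-h\,\cN c\|_{H^{\sigma+\kappa}}\lesssim\|c\|_{H^{s-1}}\|h\|_{H^{\sigma+1/2}}.
\]

\textup{(c)} If $\|c\|_{H^{s-1}}\lesssim1$, then $[X,c\cN]:H^{q+\hf}\to H^{q-1}$ is bounded for $q=\hf$ and $q=s-1$.
\end{lemma}
\begin{proof}
We derive each identity for smooth $Z$ or $h$. It then extends by density.

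(a) Let $F^j_i=\nabla_iZ_j-\nabla_jZ_i+\delta_{ij}\dv Z$. The field $\nabla Z_j-F^j=\nabla_jZ-e_j\dv Z$ is divergence-free, so
\[
\cN Z_j-\gamma F^j=n\cdot\nabla_jZ-n_j\dv Z.
\]
Multiplying by $\tau_j$ and summing gives $\tau\cdot\cN Z-n\cdot XZ=\tau_j\gamma F^j$. Now use \eqref{gamma}, (F2) and (F1).

(b) Applying $\gamma\nabla$ to $\cH c\,\cH h$, we see that the expression equals
\[
-2n\cdot\nabla\Delta^{-1}(\nabla\cH c\cdot\nabla\cH h).
\]
By (F2), the inner product lies in $H^{s-\thf}\cdot H^\sigma\subset H^{\sigma-\hf+\kappa}(\Omega_*)$. We conclude by Proposition~\ref{p:ell}(a) and the trace theorem.

(c) Extend $X$ smoothly to $\overline\Omega_*$, so that $\tau=X\Phi\in H^{s-\hf}(\Omega_*)$, and let $H=\cH h$. The field
\[
F_i=\nabla_j(\tau_j\nabla_iH-\tau_i\nabla_jH)=\nabla_i(XH)+\cM(\nabla\tau,\nabla H)
\]
is the divergence of an antisymmetric matrix. Hence $\int F\cdot\nabla g\,dx=-\int\cN h\,Xg\,dS$ for all $g$, which means that $\jmath\,\gamma F=-X^*(\jmath\,\cN h)$. Comparing with the second formula for $F$, we get
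\[
[X,c\cN]h=c\,\gamma\cM(\nabla\tau,\nabla H)+c'\cN h,\qquad c'=Xc+c\jmath^{-1}X^*\jmath\in H^{s-2}(\Gamma_*).
\]
For $q=\hf$ we use $H^{s-\thf}\cdot H^{\hf}\subset L^2$ on $\Omega_*$, and $H^{s-2}\cdot L^2\subset H^{-\hf}$ on $\Gamma_*$. For $q=s-1$ we use $H^{s-\thf}\cdot H^{s-1}\subset H^{s-\thf}$ on $\Omega_*$, and $H^{s-2}\cdot H^{s-\thf}\subset H^{s-2}$ on $\Gamma_*$. In both cases \eqref{gamma} completes the proof.
\end{proof}

\subsection{Commutators with multipliers}
The last lemma passes from commutators with vector fields to commutators with functions of $L$. It is an elementary relative of the criterion of Beals \cite{Beals}, and the proof uses divided differences as in the theory of double operator integrals \cite{BS}. Let $m\in C^2([1,\infty))$ be positive, with
\[
\alpha_0\le\lambda m'/m\le\alpha_1,\qquad\lambda^2|m''|\lesssim m,\qquad\text{where }\alpha_0\le0\le\alpha_1.
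\]

\begin{lemma}\label{l:com}
Suppose that a linear operator $S$ and all the commutators $[X,S]$ are bounded from $H^{q+k}(\Gamma_*)$ to $H^{q-1}(\Gamma_*)$ for $q=\hf$ and for $q=\bar q$. If $p+\alpha_0>-\hf$ and $p+\alpha_1<\bar q$, then
\[
\|[m(L),S]h\|_{H^p}\lesssim\|m(L)h\|_{H^{p+k}}.
\]
\end{lemma}
\begin{proof}
For dyadic $\lambda\ge1$, let $\Pi_\lambda=\mathbf 1_{[\lambda,2\lambda)}(L)$. We have
\[
[L^2,S]=\sum_X\big(X^*[X,S]+[X^*,S]X\big),
\]
and $X^*+X$ is multiplication by a smooth function. Hence $C_{\lambda\mu}=\Pi_\lambda[L^2,S]\Pi_\mu$ has operator norm $\lesssim(\lambda+\mu)\lambda^{1-q}\mu^{q+k}$ for both values of $q$.

On $[\lambda,2\lambda]\times[\mu,2\mu]$, the function $\omega(x,y)=\frac{m(x)-m(y)}{x^2-y^2}$ satisfies
\[
|\omega|+\lambda|\partial_x\omega|\lesssim\frac{m(\lambda)+m(\mu)}{(\lambda+\mu)^2}.
\]
Testing against eigenfunctions of $L$ shows that
\[
\Pi_\lambda[m(L),S]\Pi_\mu=C_{\lambda\mu}\,\omega(\lambda,L)+\int_\lambda^{2\lambda}\mathbf 1_{(x,\infty)}(L)\,C_{\lambda\mu}\,\partial_x\omega(x,L)\,dx.
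\]
Consequently,
\[
\frac{\lambda^p}{m(\mu)\mu^{p+k}}\big\|\Pi_\lambda[m(L),S]\Pi_\mu\big\|\lesssim\Big(1+\frac{m(\lambda)}{m(\mu)}\Big)\frac\lambda{\lambda+\mu}\Big(\frac\lambda\mu\Big)^{p-q}.
\]
For $\lambda\ge\mu$, take $q=\bar q$ to bound this by $(\lambda/\mu)^{p+\alpha_1-\bar q}$. For $\lambda\le\mu$, take $q=\hf$ to bound it by $(\lambda/\mu)^{p+\alpha_0+\hf}$. Schur's test concludes the proof.
\end{proof}

If $u$ is a tangent field bounded in $H^{s-\hf}(\Gamma_*)$, then by (F2) the lemma applies to $S=\partial_u$ with $k=0$ and $\bar q=s-\hf$. If $c$ is bounded in $H^{s-1}(\Gamma_*)$, then by Lemma~\ref{l:DN}(c) it applies to $S=c\cN$ with $k=\hf$ and $\bar q=s-1$. We obtain
\begin{align}
\|[m(L),\partial_u]h\|_{H^p}&\lesssim\|m(L)h\|_{H^p}&&\text{if }-\tfrac12<p+\alpha_0,\ \ p+\alpha_1<s-\tfrac12,\label{comu}\\
\|[m(L),c\cN]h\|_{L^2}&\lesssim\|m(L)h\|_{H^{1/2}}&&\text{if }-\tfrac12<\alpha_0,\ \ \alpha_1<s-1.\label{comN}
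\end{align}

\end{document}
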